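# Shape-preserving quantum memory for light in a tunable cavity of finite linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Storage and retrieval of a single photon without change of its shape are studied for a two-level atomic ensemble controlled only through a cavity of arbitrary linewidth. It is shown that the least loss attainable by tuning the cavity frequency is $[\ln C+3(\pi^2\ln C)^{1/3}+O(1)]/2C$, where $C$ is the cooperativity. Asymptotically this is one quarter of the loss of the known bad-cavity scheme. A time-symmetric pulse and a tuning law that reach this limit are given explicitly. If the finesse can also be lowered temporarily, the logarithm disappears, and a symmetric pulse of finite duration is recalled with an efficiency of at least $\exp(-3\pi/2C)$.

## I. Introduction

A quantum memory for light takes in a photon and returns it at a chosen later time [1]. The returned photon usually has to interfere with other photons or enter another memory, so it should keep its temporal shape. Three-level atoms in a cavity can achieve this with a control laser [2–4]. For slow pulses their efficiency reaches $[C/(1+C)]^2$, where $C$ is the cooperativity [3]. Many materials, however, offer neither a suitable third level nor a convenient Stark shift. For them Kalachev [5] proposed to leave the atoms alone and tune the cavity. He showed that in the bad-cavity limit double-sided exponential pulses are stored and recalled with an efficiency $\mathcal E$ given by

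$$1-\mathcal E\simeq\frac{2}{C}\left(1+\ln\frac C2\right).\tag{1}$$

The logarithm comes from atomic decay during the time taken by the pulse tails. His scheme uses a second, oppositely detuned cavity to cancel the collective Lamb shift.

Time-symmetric photons go back to Cirac *et al.* [2], who prescribed the coupling on the trailing half of the pulse and solved for it on the leading half. He *et al.* [6,7] went beyond the bad-cavity limit and found exact controls for sech pulses, varying either the coupling or both the atomic and cavity frequencies. A controllable dipole moment allows arbitrary shapes in a bad cavity [8]. With bounded tunable couplers the transfer time grows logarithmically with the inverse error [9], and exact transfer in finite time without echoes needs a diverging coupling [10]. Limits on fast absorption or emission, taken separately, were obtained in Refs. [11–13]. The cavity linewidth has been used as a control for inhomogeneously broadened spin ensembles [14,15]. To our knowledge, none of these works finds the best efficiency of a complete shape-preserving cycle at given $C$, or removes the logarithm from Eq. (1) without acting on the atoms.

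Both problems are addressed here. The cooperativity does not depend on the cavity length, so the linewidth is a free parameter. We show that Eq. (1) cannot be improved in a bad cavity, but that a single cavity just below critical damping has an asymptotically four times smaller loss. This loss is optimal among all pulses, tuning laws and cavity lengths. With a variable output coupler that never raises the finesse, we obtain a loss below $3\pi/2C$ for every $C$.

Section II sets out the model. Frequency tuning is optimized in Sec. III, where time jitter is also considered. Section IV treats finesse tuning and gives numerical estimates. The lower bounds on the loss are proved in the Appendix.

## II. The model and basic equations

We consider the system of Ref. [5]: an optically thin ensemble of identical two-level atoms in a single-ended ring cavity, with phase modulators at the input and output. The cavity mode is not eliminated. For one excitation, the cavity amplitude $a$ and the collective atomic amplitude $P$ obey the standard equations [3]

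$$\begin{aligned}\dot a&=-(\kappa+i\Delta(t))a-iGP+\sqrt{2\kappa}\,F_{\rm in},\\ \dot P&=-\gamma P-iGa,\qquad F_{\rm out}=\sqrt{2\kappa}\,a-F_{\rm in}.\end{aligned}\tag{2}$$

Here $G$ is the collective coupling, $\gamma=1/T_2$, and $\Delta(t)$ is the cavity detuning, which may be any integrable function. For a finesse $\mathcal F$ and a round-trip length $L_c$ we have $\kappa=\pi c/\mathcal FL_c$. The cooperativity

$$C=\frac{G^2}{\kappa\gamma}=\frac{\alpha L\mathcal F}{2\pi}\tag{3}$$

is fixed by the finesse and the optical depth $\alpha L$, whereas $\kappa/G$ can be chosen through $L_c$. For $\kappa\gg G$, elimination of $a$ gives the collective decay rate $\gamma C/(1+\Delta^2/\kappa^2)$ of Ref. [5], together with the Lamb shift. Equations (2) include this shift exactly.

A cycle consists of a storage window and a retrieval window of equal length $2T$. In each we measure time from the center, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(-T,T)$. The memory is initially empty, and the incoming photon has a normalized envelope $f$. Only the atomic amplitude is carried over to the second window, since the cavity field leaks out while the excitation is held. The efficiency is the probability of recalling the photon in the same mode,

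$$\mathcal E=|\langle f,F_{\rm out}\rangle|^2 .\tag{4}$$

Holding the excitation for a time $T_s$ in a far-detuned cavity multiplies it by $e^{-2\gamma T_s}$.

Let $h(t)=\sqrt{2\kappa}\,|a(t)|$ be the envelope emitted from the state $a=0$, $P=1$ at $t=-T$. Storage is described by a similar function [3]. If $U$ is the propagator of Eqs. (2) and $M$ their matrix, then $P(T)=\int\sqrt{2\kappa}\,U_{Pa}(T,t)F_{\rm in}(t)\,dt$. Since $M$ is symmetric, the vector $v(t)=U(T,t)^{\mathsf T}(0,1)^{\mathsf T}$ satisfies $\dot v=-Mv$. Hence $v(-t)$ is a retrieval trajectory for the time-reversed control. With $w(t)=\sqrt{2\kappa}\,|v_a(t)|$ we obtain

$$\sqrt{\mathcal E}\le\langle|f|,w\rangle\langle|f|,h\rangle ,\tag{5}$$

and the external modulators can always be set to give equality. In particular, if $f\ge0$ is even and storage is the time reverse of retrieval, then $\mathcal E=\langle f,h\rangle^4$. All this also holds when $\kappa$ depends on time.

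During retrieval we write $P=pe^{i\chi}$ and $a=-ire^{i(\chi-\psi)}$ with $r,p\ge0$. Away from the isolated zeros of $r$ and $p$, Eqs. (2) become

$$\dot r=-\kappa r+uGp,\qquad \dot p=-\gamma p-uGr,\qquad u=\cos\psi ,\tag{6}$$

$$\Delta=\dot\psi+G\left(\frac pr-\frac rp\right)\sin\psi,\qquad \dot\chi=G\,\frac rp\sin\psi .\tag{7}$$

Thus any tuning acts on the moduli as a coupling $uG$ with $|u|\le1$. Conversely, Eq. (7) gives the detuning that realizes a prescribed $u(t)$, and the output phase $\chi-\psi$ that the modulator must remove. No second cavity is needed.

We shall use two limiting operations. A short detuning pulse makes $\psi$ jump by the pulse area. A large constant detuning keeps $p=0$, up to terms of order $G/\Delta$. Both are limits of finite detunings, so they do not change the supremum of the efficiency.

## III. Storage and retrieval of symmetric pulses by frequency tuning

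In this section $\kappa$ is constant. We put $k=\kappa-\gamma>0$ and $\nu=k/G$. The substitution $(r,p)\propto e^{-\gamma t}(x,y)$ turns Eqs. (6) into

$$\dot x=-kx+uGy,\qquad \dot y=-uGx .\tag{8}$$

For the angle defined by $\tan\theta=x/y$, this gives

$$\dot\theta=uG-k\sin\theta\cos\theta,\qquad \frac{d}{dt}\ln(x^2+y^2)=-2k\sin^2\theta .\tag{9}$$

By the comparison theorem, the system is emptied fastest when $u=1$ until $\theta=\pi/2$, and $u=0$ afterwards. For $\nu\ge2$ the angle stalls at $\theta_*=\frac12\arcsin(2/\nu)$. For $\nu<2$ it reaches $\pi/2$ in finite time, and the amplitude then decays at the full cavity rate $k\simeq\nu^2\gamma C$. This is up to four times the bad-cavity rate.

We take this fastest decay as the trailing half of the pulse. It starts at $t=0$ from

$$x(0)=x_0=[2(1+\nu^2)]^{-1/2},\qquad y(0)=\nu x_0 ,\tag{10}$$

where $\dot x=0$ and half of the energy is left. The remaining energy is denoted by

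$$\epsilon(t)=x^2+y^2=2k\int_t^\infty x^2\,dt' .$$

The initial angle $\theta_0$ has $\tan\theta_0=1/\nu$ and $\dot\theta(0)=G/(1+\nu^2)>0$, so $\theta$ is nondecreasing. It follows that $\nu x\ge y$ and $\dot x\le0$ for $t\ge0$, and therefore $\epsilon$ is convex there.

For $\nu<2$ we set $\nu=2\cos\varphi$, $\Omega=G\sin\varphi$ and $t_1=(\pi-2\varphi)/\Omega$. Then

$$x=x_0e^{-kt/2}\,\frac{\sin(\Omega t+\varphi)}{\sin\varphi},\qquad y=x_0e^{-kt/2}\,\frac{\sin(\Omega t+2\varphi)}{\sin\varphi}\tag{11}$$

for $0\le t\le t_1$. At later times $y=0$ and $x=x_0e^{kt_1/2-kt}$.

The leading half is the mirror image of the trailing half. For $t\ge0$ we define $x(-t)=x(t)$ and

$$y(-t)=\sqrt{1-2x(t)^2-y(t)^2},\qquad u(-t)=\frac{2\nu x(t)-y(t)}{y(-t)} .\tag{12}$$

The first of Eqs. (8) then holds by substitution. The second follows from the energy balance, because $\epsilon(-t)=1-\epsilon(t)$. This continuation and the values (10) are those of Ref. [2]. Our pulse differs from the constant-coupling pulse of that work by the decoupling at $t_1$, which doubles the decay rate of the tails. Interrupting the interaction to shape an emitted photon was considered earlier in Ref. [16].

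Cavity tuning can produce this pulse only if $|u|\le1$. The numerator in Eq. (12) is positive, so the condition is

$$W(t)\equiv(2\nu x-y)^2+y^2+2x^2\le1\qquad(t\ge0).$$

Equation (10) gives $W(0)=1$. While $u=1$, Eqs. (8) give

$$\dot W=4\nu\,\dot x\,(2\nu x-y)\le0 ,\tag{13}$$

and after $t_1$ the function $W=(4\nu^2+2)x^2$ also decreases. The pulse is therefore admissible for every $\nu$. Moreover, $\sin\psi(-t)=\sqrt{1-W(t)}/y(-t)$, and $1-W$ vanishes only at $t=0$, where it does so quadratically. Hence the detuning (7) is bounded on any finite part of the leading half.

We now truncate the pulse. With $\epsilon=\epsilon(T)$, let

$$f(t)=\sqrt{\frac{2k}{1-2\epsilon}}\;x(t),\qquad |t|\le T,\tag{14}$$

and $f=0$ elsewhere. Retrieval starts with an empty cavity, so we first keep resonance for a short time $t_0$, until $\theta$ reaches the value prescribed at $-T$. A detuning pulse then sets $\psi$, and the above control follows. Each window is lengthened by $t_0$ at both ends.

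The required angle has $\tan\theta\le z\equiv\sqrt{\epsilon/(1-2\epsilon)}$. During the start-up, $d\tan\theta/dt\ge G(1-\nu z)$, and $x$ is at most $G$ times the elapsed time. If $\nu z<1$, the duration $t_0$ and the value $n_0$ of $x^2+y^2$ after the start-up thus satisfy

$$Gt_0\le\frac{z}{1-\nu z},\qquad 1-n_0\le\frac23\,\nu\,(Gt_0)^3 .\tag{15}$$

For $|t|\le T$ the emitted envelope is

$$h(t)=\sqrt{\frac{2\kappa n_0}{1-\epsilon}}\;e^{-\gamma(t+T+t_0)}x(t).$$

We use the time-reversed control for storage. Since $f$ is even, $\int f^2e^{-\gamma t}dt\ge1$, and we obtain

$$\mathcal E\ge\left[\frac{\kappa}{k}\,n_0\,\frac{1-2\epsilon}{1-\epsilon}\right]^2e^{-4\gamma(T+t_0)} .\tag{16}$$

For the best $T$ this gives $1-\mathcal E\le\Lambda+O(\Lambda^{3/2})$, where

$$\Lambda=\min_{T\ge0}\,[\,2\epsilon(T)+4\gamma T\,]-\frac{2\gamma}{k}.\tag{17}$$

For large $C$ and fixed $\nu$, the quantity $\Lambda$ is of order $\ln C/C$, because $e^{-2kt}\le2\epsilon(t)\le e^{-2kt/(1+\nu^2)}$ and $\gamma/k=(\nu^2C)^{-1}[1+O(1/C)]$.

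No other protocol does better to this accuracy. Let $\mathcal E_{\max}(\nu)$ be the supremum of the efficiency (4) over all windows, all pulses (symmetric or not), all modulator phases, and independent tunings for storage and retrieval. It is proved in the Appendix that, as $C\to\infty$,

$$1-\mathcal E_{\max}(\nu)=\Lambda\,[\,1+O(\Lambda^{1/5})\,],\tag{18}$$

uniformly for $\nu$ in any compact subset of $(0,\infty)$. The proof uses only Eqs. (5) and (6). It therefore also covers schemes that modulate the atomic frequency or a coupling bounded by $G$, such as those of Refs. [6–8].

The minimum in Eq. (17) lies at $x(T)^2=\gamma/k$. If $\nu<2$ and $x_0^2e^{-kt_1}\ge\gamma/k$, this point is on the exponential tail. Then $\epsilon=\gamma/k$ and

$$\Lambda=4\gamma T=\frac{2\gamma}{k}\left[\ln\frac{k}{2\gamma(1+\nu^2)}+2(\pi-2\varphi)\cot\varphi\right].\tag{19}$$

For $\nu\ge2$ we have instead $\ln\epsilon(T)\sim-2kT\sin^2\theta_*$. At fixed $\nu$, consequently,

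$$1-\mathcal E_{\max}\sim A(\nu)\,\frac{\ln C}{C},\qquad A(\nu)=\begin{cases}2/\nu^2,&\nu<2,\\[2pt] 1+\sqrt{1-4/\nu^2},&\nu\ge2.\end{cases}\tag{20}$$

The coefficient tends to 2 in a bad cavity, in agreement with Eq. (1). The Appendix shows that for $\nu\to\infty$ Eq. (1) is in fact optimal up to $o(1/C)$.

At critical damping, $\nu=2$, the coefficient jumps between $1$ and $1/2$. The value $1/2$ is out of reach for the earlier symmetric pulses. The sech pulse of Ref. [7] has $\nu=1$, where $A=2$. The constant-coupling pulse of Ref. [2] has tails that decay no faster than $e^{-k|t|/2}$, and its coefficient in Eq. (17) is at least 1.

Optimization over the cavity length, carried out in the Appendix, gives the limit of frequency tuning:

$$1-\sup_{\kappa}\mathcal E_{\max}=\frac{1}{2C}\left[\ln C+3(\pi^2\ln C)^{1/3}-4-\ln\frac52+o(1)\right].\tag{21}$$

It is reached by the pulse (14) with $\varphi=(\pi/\ln C)^{1/3}$. The approach to this asymptote is slow, so Eqs. (16) and (19) should be used for moderate $C$.

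The shorter tails do not make the memory more sensitive to time jitter. Ignoring truncation and atomic decay, an arrival-time error $\tau$ reduces the efficiency by at most $\tau^2\int\dot f^2dt$. This follows from $\|f-f(\cdot-\tau)\|\le|\tau|\,\|\dot f\|$. On $(0,t_1)$ we have $d(\dot x^2+G^2x^2)/dt=-2k\dot x^2$, and adding the exponential tail gives

$$\int\dot f^2\,dt=\frac{G^2}{1+\nu^2}\,(1-e^{-kt_1})\simeq(\gamma C)^2\,\frac{\nu^2}{1+\nu^2}\,(1-e^{-kt_1}).\tag{22}$$

This is smaller than the value $(\gamma C)^2$ for the double-sided exponential pulse.

## IV. Storage and retrieval of finite pulses by finesse tuning

The logarithm in Eq. (21) arises because a cavity of fixed linewidth cannot be emptied in finite time. We now replace the coupling mirror by a variable coupler, for example an interferometer containing a phase modulator. To keep the comparison at equal cooperativity, we only allow the finesse to be *lowered*. Thus $\kappa(t)\ge\kappa_0$, and $C=G^2/\kappa_0\gamma$ is the largest cooperativity that occurs.

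Choose the cavity length so that $\kappa_0=G+\gamma$. Then $1/C=\beta(1+\beta)$, where $\beta=\gamma/G$. In both windows we keep the cavity on resonance and set

$$\kappa(t)=\gamma+\frac{G}{\cos Gt},\qquad |t|<T=\frac{\pi}{2G}.\tag{23}$$

Equations (8) with $u=1$ and $k=G/\cos Gt$ have the exact solution

$$x=\tfrac12\cos Gt,\qquad y=\tfrac12(1-\sin Gt),\qquad f\equiv\sqrt{2k}\,x=\sqrt{\tfrac12G\cos Gt}.\tag{24}$$

It starts from $(x,y)=(0,1)$ and ends at $(0,0)$. The pulse $f$ is even and normalized, and it has no tails. Since $\kappa(t)$ is even, the same modulation performs the storage, and no phase compensation is required.

With atomic decay restored, the emitted envelope is

$$h=e^{-\gamma(t+T)}\sqrt{1+\beta\cos Gt}\;f .$$

We use $1+\beta s\ge(1+\beta)^s$ for $0\le s\le1$, and Jensen's inequality with the weight $f^2$. The mean of $t$ is zero and the mean of $\cos Gt$ is $\pi/4$. Hence $\langle f,h\rangle\ge e^{-\pi\beta/2}(1+\beta)^{\pi/8}$. With $\ln(1+\beta)\ge\beta-\beta^2/2$, we find for every $C$ that

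$$\mathcal E\ge e^{-2\pi\beta}(1+\beta)^{\pi/2}\ge\exp\left(-\frac{3\pi}{2C}\right).\tag{25}$$

The ratio of the loss (1) to this loss grows without bound as $C$ increases.

The order $1/C$ cannot be improved. For any detuning and any $\kappa(t)\ge\kappa_0$, the first of Eqs. (6) gives $\|h\|^2\le2G\|r\|\,\|p\|$. We also have $2\kappa_0\|r\|^2\le\|h\|^2$ and $2\gamma\|p\|^2\le1-\|h\|^2$. Together these yield $\|h\|^2\le C/(1+C)$, and the same holds for $w$. The bound of Ref. [3],

$$\mathcal E\le\left(\frac{C}{1+C}\right)^2,\tag{26}$$

therefore remains valid. Asymptotically, the loss in Eq. (25) is within a factor $3\pi/4$ of it. We do not claim that the constant $3\pi/2$ is optimal.

The divergence in Eq. (23) is not essential. Suppose that $k$ is capped at $G/\sin b$ with $b\ll1$, which changes the control only within a time $b/G$ of each edge. We compare the capped solution of Eqs. (8) with the solution (24).

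In the first edge interval both radiate an energy $O(b^2)$, and they end up differing by $O(b)$. Between the edges their difference obeys Eqs. (8), so it radiates at most its initial energy $O(b^2)$. Both solutions enter the last interval with an energy $O(b^2)$. The capped envelope $g=\sqrt{2k}\,x$ thus has $\|g-f\|^2=O(b^2)$ and $\|g\|^2=1-O(b^2)$, whence $\langle f,g\rangle=1-O(b^2)$.

Atomic decay multiplies the envelopes by $1+O(1/C)$, so $\mathcal E$ changes by $O(b^2+b/C)$. A tuning range of order $\sqrt C$ is therefore enough to keep the loss of order $1/C$. For a thin medium $C<\mathcal F$, so the lowered finesse is still large.

For an estimate we take the rare-earth crystal parameters of Ref. [5]: $T_2=32\ \mu$s, $\mathcal F=10^3$ and $C=100$. Equation (1) gives $\mathcal E\approx90\%$, and the bound (26) is $98\%$.

For frequency tuning we choose $\varphi=\pi/4$. Then $k\approx201\gamma$, $kt_1=\pi$, $2kT\approx6.65$ and $Gt_0<0.08$. The cavity has $L_c\approx15$ cm, the pulse lasts about $1.1\ \mu$s, and Eq. (16) gives $\mathcal E>93\%$. For finesse tuning, $L_c\approx30$ cm, the pulse lasts $1.0\ \mu$s, and Eq. (25) gives $\mathcal E>95\%$.

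As in Ref. [5], intracavity losses have been neglected. If they contribute $\kappa_i$ to the linewidth, $h$ and $w$ are multiplied by $\sqrt{1-\kappa_i/\kappa}$. At given finesse and round-trip loss, this factor is the same for all frequency-tuning schemes and is closer to unity for finesse tuning.

## V. Conclusion

The best efficiency of a shape-preserving memory controlled by the cavity frequency has been determined for large cooperativity. The double-sided exponential scheme is optimal in a bad cavity. A single cavity slightly below critical damping reduces its loss by a factor that tends to four, and no pulse shape or tuning law does better. Temporarily lowering the finesse removes the logarithmic factor and gives $\mathcal E\ge\exp(-3\pi/2C)$. A two-level ensemble to which no control field is applied then has the same $1/C$ scaling of the loss as a laser-controlled three-level memory. The optimal constant for finesse tuning lies between $2$ and $3\pi/2$ and remains to be found.

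## Appendix

Here $\kappa$ is constant, and the window, pulse and tunings are arbitrary. Let $q=1-\sqrt{\mathcal E}$, so that $1-\mathcal E=2q-q^2$. For retrieval we write $n=r^2+p^2$ and $\tan\theta=r/p$. A tilde marks the same quantities for the storage trajectory $v(t)$, which obeys Eqs. (6) with time reversed. Thus $n(-T)=\tilde n(T)=1$, and

$$\dot n=-h^2-2\gamma p^2,\qquad \dot{\tilde n}=w^2+2\gamma\tilde p^2 .$$

### 1. General inequalities

Equation (5) implies

$$\sqrt{\mathcal E}\le\tfrac14\|h+w\|^2=\tfrac12(\|h\|^2+\|w\|^2)-\tfrac14\|h-w\|^2 .$$

With $R=[n(T)+\tilde n(-T)]/2$, this reads

$$q\ge R+\gamma(\|p\|^2+\|\tilde p\|^2)+\tfrac14\|h-w\|^2 .\tag{A1}$$

Integrating the energy balances gives

$$n(t)+\tilde n(t)-1=\int_{-T}^t(w^2-h^2)+\left[\tilde n(-T)+2\gamma\int_{-T}^t\tilde p^2\right]-2\gamma\int_{-T}^tp^2 .$$

By Eq. (A1), the first term has modulus at most $2\|h-w\|\le4\sqrt q$. The bracket and the subtracted term both lie in $[0,2q]$. Therefore

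$$|n+\tilde n-1|\le\delta\equiv6\sqrt q .\tag{A2}$$

Since $\|r\|^2$ and $\|\tilde r\|^2$ are at most $1/2\kappa$, it follows that

$$\|p\|^2+\|\tilde p\|^2\ge2T(1-\delta)-1/\kappa .\tag{A3}$$

By continuity there is a time $s_0$ with $n(s_0)=\tilde n(s_0)$. This common value is within $\delta/2$ of $1/2$.

### 2. Proof of Eq. (18)

Equation (16) gives the upper bound on the loss. For the lower bound we may assume $q\le\Lambda$. Put $\xi=\Lambda^{1/5}$ and $\tau=\xi/G$. The constants in the estimates below depend only on the compact range of $\nu$.

Because $|\dot n|,|\dot{\tilde n}|\le2\kappa$ and $n(T)\le2q$, the interval $I=[s_0,s_0+\tau]$ lies inside the window for large $C$. On this interval $n$ and $\tilde n$ are both $1/2+O(\xi)$.

We first show that both angles are at most $\theta_0+O(\xi)$ at some point of $I$. Let $d=r-\tilde r$ and $m=\sqrt{6\Lambda/\kappa\tau}=O(\xi^2)$. Equation (A1) gives $\|d\|^2\le2\Lambda/\kappa=m^2\tau/3$. Hence the first and last thirds of $I$ each contain a point with $|d|\le m$.

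Suppose that $\dot d<-6m/\tau$ at almost every point of $I$ where $|d|\le2m$. Then $d$, clipped to $[-2m,2m]$, is nonincreasing. It therefore stays in $[-m,m]$ between those two points, yet drops by more than $2m$, which is impossible. So there is a point $s\in I$, at which the equations of motion hold, with

$$|d(s)|\le2m,\qquad \dot d(s)\ge-6m/\tau=-G\,O(\xi).$$

On the other hand, $\dot d\le-\kappa(r+\tilde r)+G(p+\tilde p)$. At $s$ we thus have

$$\nu(r+\tilde r)\le p+\tilde p+O(\xi).\tag{A4}$$

Together with $n,\tilde n\approx1/2$, this bounds $p+\tilde p$ away from zero. Since $p^2-\tilde p^2=O(\xi)$, we get $p-\tilde p=O(\xi)$. Equation (A4) then gives $\nu r\le p+O(\xi)$ and $\nu\tilde r\le\tilde p+O(\xi)$. This is the claimed bound on the angles.

The trajectory starting from Eq. (10) has $\dot\theta(0)=G/(1+\nu^2)$. Its angle therefore exceeds both $\theta(s)$ and $\tilde\theta(s)$ after a time $s_1=O(\xi/G)$. Applying the comparison theorem to Eqs. (9), we find

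$$n(T)\ge n(s)\,e^{-4\gamma T}\,\frac{\epsilon(s_1+T-s)}{\epsilon(s_1)}\ge[1-O(\xi)]\,\epsilon(T-s).$$

The last step uses $\epsilon(s_1)\le1/2$ and $\epsilon(s_1+t)\ge e^{-2ks_1}\epsilon(t)$. It also uses $\gamma T=O(\Lambda)$, which follows from Eqs. (A1) and (A3).

The same argument backward in time gives $\tilde n(-T)\ge[1-O(\xi)]\,\epsilon(T+s)$. By the convexity of $\epsilon$, we obtain $R\ge[1-O(\xi)]\,\epsilon(T)$. Equations (A1) and (A3) now yield

$$q\ge[1-O(\xi)]\,[\epsilon(T)+2\gamma T]-\gamma/k\ge[1-O(\xi)]\,\Lambda/2 ,$$

where $\gamma/k=O(\Lambda)$ was used. This proves Eq. (18).

### 3. Broad and narrow cavities

Here we may assume $q\le\ln C/C$, so that $\delta\to0$.

Let $\nu\ge2$. The angle starts at zero and cannot pass $\theta_*$. The energy therefore decays at a rate of at most $2\lambda$, where

$$\lambda=\gamma+k\sin^2\theta_*=\gamma+\frac{2G^2}{k\,(1+\sqrt{1-4/\nu^2})}.$$

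Applying this in both directions from $s_0$ gives

$$R\ge\sqrt{n(T)\tilde n(-T)}\ge\tfrac12(1-\delta)e^{-2\lambda T}.$$

We insert this and Eq. (A3) into Eq. (A1) and minimize over $T$:

$$q\ge(1-\delta)\,\frac{\gamma}{\lambda}\left(1+\ln\frac{\lambda}{2\gamma}\right)-\frac\gamma\kappa .\tag{A5}$$

For $\nu\to\infty$ we have $\lambda\to\gamma(C+1)$ and $\gamma/\kappa\to0$. Equation (A5) then shows that Eq. (1) is optimal in this limit, up to $o(1/C)$. For every $\nu\ge2$ we have $\gamma/k\le1/4C$ and $\gamma C\le\lambda\le2\gamma(C+1)$. Hence $1-\mathcal E\ge[1-o(1)]\ln C/C$ throughout this range.

Now let $\kappa\le G+\gamma$, which covers $\nu\le1$ and also $\kappa\le\gamma$. Equation (3) then implies $\kappa\le\gamma(C+2)$. From $\dot n\ge-2\kappa n-2\gamma p^2$ we get

$$n(T)+2\gamma\|p\|^2\ge n(s_0)e^{-2\kappa(T-s_0)},$$

and similarly for storage. Equation (A1) thus gives $q\ge\frac12(1-\delta)e^{-2\kappa T}$. Using this lower bound on $T$ in Eqs. (A1) and (A3), we obtain

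$$q\ge\frac\gamma\kappa\left[(1-\delta)\ln\frac{1-\delta}{2q}-1\right]\ge[1-o(1)]\,\frac{\ln C}{C}.\tag{A6}$$

For large $C$, the loss in both ranges exceeds the value (21).

### 4. Proof of Eq. (21)

It remains to minimize $\Lambda$ over $1\le\nu<2$, where Eq. (18) holds uniformly.

Suppose first that the minimizing $T$ in Eq. (17) is less than $t_1$. On $[0,t_1]$, Eq. (11) gives $x\ge x_0e^{-kt/2}$. The condition $x(T)^2=\gamma/k$ then requires $kT\ge\ln C-O(1)$. Hence $\Lambda\ge[\ln C-O(1)]/C$, which again exceeds the value (21).

Otherwise Eq. (19) applies, and

$$2C\Lambda=\frac{1}{\cos^2\varphi}\left[\ln C+\ln\frac{\nu^2}{2(1+\nu^2)}+2(\pi-2\varphi)\cot\varphi\right]+o(1).$$

For $0<\varphi\le\pi/3$ this is at least $(1+\varphi^2)\ln C+2\pi/\varphi-O(1)$. The minimum therefore occurs at $\varphi$ of order $(\ln C)^{-1/3}$. In that range $kt_1\ll\ln C$, so the condition for Eq. (19) is met, and

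$$2C\Lambda=\ln C+\varphi^2\ln C+\frac{2\pi}{\varphi}-4-\ln\frac52+o(1).$$

The $\varphi$-dependent terms have the minimum $3(\pi^2\ln C)^{1/3}$, attained at $\varphi^3=\pi/\ln C$. The error term in Eq. (18) is $o(1/C)$, and Eq. (21) follows.

## References

[1] A. I. Lvovsky, B. C. Sanders, and W. Tittel, Nat. Photon. **3**, 706 (2009).

[2] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[3] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007).

[4] J. Dilley, P. Nisbet-Jones, B. W. Shore, and A. Kuhn, arXiv:1105.1699.

[5] A. Kalachev, *Quantum memory for light using extended atomic ensembles in a tunable cavity*, arXiv:0808.2531.

[6] Q. Y. He, M. D. Reid, E. Giacobino, J. Cviklinski, and P. D. Drummond, Phys. Rev. A **79**, 022310 (2009).

[7] Q. Y. He, M. D. Reid, and P. D. Drummond, arXiv:0901.2956.

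[8] K. Heshami *et al.*, arXiv:1106.3513.

[9] A. N. Korotkov, Phys. Rev. B **84**, 014510 (2011).

[10] X. Deng *et al.*, arXiv:2612.33283.

[11] B. Tissot and G. Burkard, arXiv:2212.11202.

[12] J. S. Kollath-Bönig *et al.*, arXiv:2401.17394.

[13] W. J. Hughes, J. F. Goodwin, and P. Horak, arXiv:2403.10355.

[14] J. Z. Bernád *et al.*, arXiv:2401.04717.

[15] L. Greggio, T. Lorriaux, A. Petrescu, M. Mirrahimi, and A. Bienfait, arXiv:2506.06107.

[16] C. Di Fidio, W. Vogel, M. Khanbekyan, and D.-G. Welsch, arXiv:0712.1774.
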